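\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[BCP and lower Ricci bounds]{Besicovitch Covering Property and measure differentiation under lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
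We prove that the covering and differentiation theorems of Besicovitch do not extend from lower sectional curvature bounds to lower Ricci curvature bounds. In every dimension $n\geq3$ we construct a complete metric on $\R^n$ with nonnegative Ricci curvature, arbitrarily close to the Euclidean one, in which infinitely many balls pass through one point and none contains the center of another. We deduce that, on any closed manifold of dimension $n\geq 3$, a generic uniform limit of metrics with $\Ric>K$ carries a finite measure for which the Lebesgue density theorem fails. These limits are noncollapsed Ricci limit spaces, and all their tangent cones are Euclidean. As a consequence, the differentiation theorem holds for all measures on all noncollapsed $\RCD(K,n)$ spaces, $n\geq2$, if and only if $n=2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:intro}

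Much of geometric measure theory deals with measures that are not known to be doubling, such as total variations, defect measures and distributional Laplacians. In Euclidean spaces they are handled with the covering theorem of Besicovitch \cite{Bes}, which allows one to differentiate with respect to an arbitrary Radon measure. Federer extended the differentiation theorem to Riemannian manifolds of class $C^2$ \cite[2.8, 2.9]{Fed}, and his extension is still the basic tool there, see for instance \cite{KV}. By Toponogov's theorem, the constants in his argument are controlled by a lower bound on the sectional curvature. The argument therefore survives in Alexandrov spaces.

A lower bound on the Ricci curvature controls the doubling constant of the volume, but gives no direct information on other measures. On Ricci limit spaces and on $\RCD$ spaces, one proceeds without Besicovitch's theorem. For example, the study of sets of finite perimeter in \cite{ABS} relies on the asymptotic doubling property of the perimeter proved in \cite{Amb}. This leaves a basic question.

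\smallskip
\emph{Do the covering and differentiation theorems of Besicovitch hold under a lower bound on the Ricci curvature, at least in the absence of collapsing?}
\smallskip

We know of no answer in the literature, and we do not attribute the question to a particular source.In this paper we answer it in the negative in every dimension $n\geq3$, see Theorems~\ref{thm:model} and~\ref{thm:generic}. The failure is generic, and it occurs in spaces that have no singular point. We also check that the result is optimal with respect to the dimension and to the regularity of the limit metric, see Corollary~\ref{cor:dimension} and Proposition~\ref{prop:holder}.

We first recall the two properties. All balls $B(x,r)$ are closed. A metric space $(X,d)$ has the \emph{Besicovitch Covering Property} (BCP) if there is an integer $N$ with the following property: whenever the centers of a family of balls form a bounded set, some countable subfamily covers this set with multiplicity at most $N$. The \emph{differentiation theorem holds} for a locally finite Borel measure $\mu$ on $X$ if, for every $\varphi\in L^1_{\rm loc}(\mu)$,
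\[
\lim_{r\downarrow0}\frac1{\mu(B(z,r))}\int_{B(z,r)}\varphi\,d\mu=\varphi(z)\qquad\text{for $\mu$-a.e. } z\in X .
\]

We denote by $g_E$ the Euclidean metric, and by $d_g$ the distance induced by a Riemannian metric $g$. For a symmetric $2$-tensor field $H$ on $\R^n$, we set, in Cartesian coordinates,
\[
[H]:=\sup_{x\neq0}\big(|H(x)|+|x|\,|\partial H(x)|+|x|^2\,|\partial^2H(x)|\big).
\]
This quantity does not change when $H$ is replaced by $H(\cdot/\sigma)$ with $\sigma>0$. Our first result concerns smooth manifolds.

\begin{theorem}\label{thm:model}
Let $n\geq3$ and $\eta>0$. There exist a smooth complete Riemannian metric $g$ on $\R^n$ and points $y_1,y_2,\dots\in\R^n$ such that
\begin{itemize}
\item[(i)] $\Ric_g\geq0$;
\item[(ii)] $g=g_E$ on the unit ball, and $[g-g_E]\leq\eta$;
\item[(iii)] the numbers $r_j:=d_g(0,y_j)=|y_j|$ are positive and increase to $+\infty$, and
\[
d_g(y_i,y_j)\geq r_j+\frac{r_i}{8}\qquad\text{for all } i<j .
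\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:maximal}
The manifold $(\R^n,g)$ of Theorem~\ref{thm:model} does not have BCP. It carries a locally finite Borel measure whose centered maximal operator is not of weak type $(p,p)$ for any $p\in[1,+\infty)$.
\end{corollary}

Next, let $M$ be a closed connected manifold and let $K\in\R$. We give the set of continuous Riemannian metrics on $M$ the topology of uniform convergence. In this set, we denote by $\mathcal R_K(M)$ the closure of the set of smooth metrics $g$ with $\Ric_g>Kg$. For every $g\in\mathcal R_K(M)$, the space $(M,d_g)$ is a noncollapsed Ricci limit space whose tangent cones are all Euclidean, see Section~\ref{subsect:limits}. The main result is the following.

\begin{theorem}\label{thm:generic}
Let $M$ be a closed connected manifold of dimension $n\geq3$, and let $K\in\R$ be such that $\mathcal R_K(M)\neq\emptyset$. There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal R_K(M)$ with the following property. For every $g\in\mathcal G$, every nonempty open set $U\subset M$ and every $\vartheta>0$, there exist a compact set $E\subset U$ and a Borel measure $\mu$ on $M$ such that $\mu(E)=1$, $\mu(M\setminus E)=\vartheta$ and, in $(M,d_g)$,
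\begin{equation}\label{e:density}
\liminf_{r\downarrow0}\frac{\mu(E\cap B(z,r))}{\mu(B(z,r))}=0\qquad\text{for every } z\in E .
\end{equation}
In particular, the differentiation theorem does not hold for $\mu$.
\end{theorem}

The Vitali covering theorem implies the density theorem \cite[2.9]{Fed}, so it also fails for $\mu$. Combining Theorem~\ref{thm:generic} with known facts in dimension two, we get a complete answer for noncollapsed spaces.

\begin{corollary}\label{cor:dimension}
Let $n\geq2$ and $K\in\R$. The following are equivalent.
\begin{itemize}
\item[(a)] The differentiation theorem holds for all locally finite Borel measures on every $\RCD(K,n)$ space of the form $(X,d,\mathcal H^n)$.
\item[(b)] The differentiation theorem holds for all locally finite Borel measures on every noncollapsed limit of $n$-manifolds with $\Ric\geq K$.
\item[(c)] $n=2$.
\end{itemize}
\end{corollary}

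Let us compare these results with earlier work. Preiss characterized the complete separable metric spaces on which all measures can be differentiated \cite{Pre}, see Theorem~\ref{thm:preiss}. The best known doubling spaces without BCP are the Heisenberg groups with the Kor\'anyi distance \cite{KR,SW}. Le Donne and Rigot determined which graded groups have a continuous homogeneous quasi-distance with BCP, and they proved that the differentiation theorem fails for some measure on every sub-Riemannian manifold that is not Riemannian \cite{LR2}. In these negative results, the obstruction is already present in a tangent space. This cannot happen in Theorem~\ref{thm:generic}.

It is also known that an arbitrarily small biLipschitz change of the distance can destroy BCP, see \cite[Theorem~1.6]{LR1} and \cite{Pre}. Those perturbations come with no control on curvature. Theorem~\ref{thm:generic} shows that such a change can be made among Riemannian metrics while keeping a lower Ricci bound. In particular, biLipschitz charts at regular points of noncollapsed spaces, whose existence is the subject of the recent preprint \cite{OAI}, do not give the differentiation theorem.

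On the Riemannian side, the closest work is that of Colding and Naber \cite{CN1,CN2}. They built cones with nonnegative Ricci curvature whose cross-section varies slowly while its volume form stays fixed. They used them to show that the angle between two geodesics of a limit space need not exist, even at a point where all tangent cones are Euclidean. The form of our metric, and the way curvature terms are balanced in Lemma~\ref{lem:ricci}, are taken from their work. Information on angles compares points at comparable distances from the vertex. Part (iii) of Theorem~\ref{thm:model} is of a different nature. It gives the distance to $y_j$ with an additive precision of order $r_i$, however large the ratio $r_j/r_i$ is.

We now describe the proofs. The scheme resembles the one used by Le Donne and Rigot for the non-standard Heisenberg groups \cite[Section~5.1]{LR2}. They build large families of balls through the origin one scale at a time. At each step, the anisotropy of the dilations puts all the previous centers outside a new and much larger ball. Here the dilations are almost isotropic, and a similar role is played by a slow volume-preserving twist of the sphere of directions. Near radius $r_i$, the twist moves the direction of $y_i$ away from the directions of all the other centers. An explicit $1$-Lipschitz function then shows that the twists performed at other scales create no shortcut from $y_i$ to $y_j$.

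As in \cite[Sections~5.1 and~7.2]{LR2}, we then use the fact that the relevant inequalities are strict, so that they pass from a blow-up limit to the spaces that approximate it. Estimate (ii) of Theorem~\ref{thm:model} allows us to insert a small copy of the model at any point of any manifold, with an arbitrarily small loss of Ricci curvature. We conclude with Baire's theorem and a Cantor construction in the spirit of \cite{Pre}.

Section~\ref{sect:prelim} contains preliminaries. In Section~\ref{sect:model} we prove Theorem~\ref{thm:model} and Corollary~\ref{cor:maximal}. In Section~\ref{sect:manifolds} we insert the model in arbitrary manifolds. Theorem~\ref{thm:generic} and Corollary~\ref{cor:dimension} are proved in Section~\ref{sect:measures}. Section~\ref{sect:final} collects some remarks and open problems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Besicovitch configurations}

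It is convenient to record the common point of a family of balls together with their centers.

\begin{definition}[Besicovitch configuration]\label{def:configuration}
Let $(X,d)$ be a metric space and let $N\geq2$. A \emph{Besicovitch configuration of size $N$} is a tuple $(x;y_1,\dots,y_N)$ of points of $X$ such that
\begin{equation}\label{e:configuration}
d(y_i,y_j)>\max\{d(x,y_i),d(x,y_j)\}\qquad\text{for all } i\neq j .
\end{equation}
Its \emph{radius} is $\max_jd(x,y_j)$. We say that it lies in a set $U$ if its $N+1$ points belong to $U$.
\end{definition}

The $N+1$ points of a configuration are distinct. The balls $B(y_j,d(x,y_j))$ all contain $x$, and none contains the center of another. They form a family of Besicovitch balls in the terminology of \cite{LR2}, and conversely every such family with at least two members gives a configuration. All these balls are needed to cover $\{y_1,\dots,y_N\}$. Hence BCP with constant $N$ excludes configurations of size larger than $N$.

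\begin{remark}[Openness]\label{rmk:open}
Condition~\eqref{e:configuration} consists of finitely many strict inequalities. It is preserved when the points are moved slightly, and also when their mutual distances are changed slightly.
\end{remark}

The distance $d$ is \emph{finite dimensional} on a set $Y\subset X$ if there are $N$ and $r^*>0$ such that every configuration with radius less than $r^*$ and with $y_j\in Y$ for all $j$ has size at most $N$. We use the following result only for the positive statements of this paper.

\begin{theorem}[Preiss \cite{Pre}]\label{thm:preiss}
Let $(X,d)$ be complete and separable. Then the differentiation theorem holds for every locally finite Borel measure exactly when $X$ is a countable union of sets on which $d$ is finite dimensional.
\end{theorem}

\subsection{Uniform limits of Riemannian metrics}\label{subsect:limits}

A \emph{noncollapsed limit of $n$-manifolds with $\Ric\geq K$} is a pointed Gromov--Hausdorff limit of complete Riemannian $n$-manifolds with $\Ric\geq K$, such that the unit balls at the base points have volume bounded away from zero \cite{CC}. With the measure $\mathcal H^n$, such a limit is an $\RCD(K,n)$ space, see \cite{DPG}.

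Let $M$ be closed and connected. If $g$ and $g'$ are continuous metrics on $M$ with $\lambda^{-2}g\leq g'\leq\lambda^2g$, then
\begin{equation}\label{e:bilip}
\lambda^{-1}d_g\leq d_{g'}\leq\lambda\,d_g .
\end{equation}
Uniform convergence of metrics therefore implies uniform convergence of the distances, and it also implies convergence of the volumes. Hence $(M,d_g)$ is a noncollapsed limit of manifolds with $\Ric\geq K$ for every $g\in\mathcal R_K(M)$. Since $g$ is continuous, all tangent cones of $(M,d_g)$ are isometric to $\R^n$.

The continuous metrics form an open subset of the Banach space of continuous symmetric $2$-tensor fields, and $\mathcal R_K(M)$ is closed in this subset. Thus $\mathcal R_K(M)$ is a Baire space.

\subsection{Cones with varying cross-section}

We set $m:=n-1$, and we denote by $S$ the unit sphere of $\R^n$ and by $g_S$ its round metric. The following computation goes back to \cite{CN1}.

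\begin{lemma}\label{lem:formulas}
Let $(h_t)_{t\in\R}$ be a smooth family of metrics on $S$, all of constant curvature $1$ and all with the same volume form. Let $f$ be a smooth positive function on $(0,+\infty)$. On $(0,+\infty)\times S$, consider the metric
\[
\hat g:=dr^2+f(r)^2\,h_{\log r}.
\]
Set $A:=\frac12h_t^{-1}\partial_th_t$, evaluated at $t=\log r$. Then, for $X$ and $Y$ tangent to $S$,
\begin{align}
\Ric(\partial_r,\partial_r)&=-m\frac{f''}{f}-\frac{|A|^2}{r^2},\label{e:ric-rr}\\
\Ric(\partial_r,X)&=\frac1r\,(\Div_{h_t}A)(X),\label{e:ric-mixed}\\
\Ric(X,Y)&=\Big((m-1)\frac{1-f'^2}{f^2}-\frac{f''}{f}\Big)\hat g(X,Y)\label{e:ric-tangent}\\
&\qquad+\frac1{r^2}\,\hat g\Big(\Big(1-m\frac{rf'}{f}\Big)AX-(\partial_tA)X,\,Y\Big).\notag
\end{align}
\end{lemma}

\begin{proof}
The shape operator of the level set $\Sigma=\{r\}\times S$ is $\mathcal S=\frac{f'}f\Id+\frac1rA$. The Riccati, Codazzi and Gauss equations (see \cite[Chapter~3]{Pet}) give
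\begin{align*}
\Ric(\partial_r,\partial_r)&=-\tr(\partial_r\mathcal S)-\tr(\mathcal S^2),\\
\Ric(\partial_r,X)&=(\Div_\Sigma\mathcal S)(X)-X(\tr\mathcal S),\\
\Ric(X,Y)&=\Ric_\Sigma(X,Y)-\hat g\big((\partial_r\mathcal S)X+(\tr\mathcal S)\,\mathcal SX,\,Y\big).
\end{align*}
Since the volume form of $h_t$ does not depend on $t$, we have $\tr A=0$, hence $\tr\mathcal S=mf'/f$. Moreover $\Ric_\Sigma=(m-1)f^{-2}\hat g|_\Sigma$ and
\[
\partial_r\mathcal S=\Big(\frac{f''}f-\frac{f'^2}{f^2}\Big)\Id+\frac{\partial_tA-A}{r^2}.
\]
Finally, the divergence of an endomorphism field does not change when the metric is multiplied by a constant. The three formulas follow by substitution.
\end{proof}

\section{A model with nonnegative Ricci curvature}\label{sect:model}

In this section we prove Theorem~\ref{thm:model}. We fix $n\geq3$, so that $m\geq2$. We also fix a parameter $\kappa\in(0,1/20]$, which will be chosen in terms of $\eta$ at the end of the section.

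\subsection{Construction}\label{subsect:construction}

We choose once and for all two smooth functions $\beta$ and $q$ on $\R$. The function $\beta$ is supported in $[1,2]$ and satisfies $\beta(3/2)=\pi$. The function $q$ satisfies $q=0$ on $(-\infty,0]$, $q=1$ on $[3,+\infty)$ and $q'>0$ on $(0,3)$. We set
\[
c:=\min_{s\in[1,2]}\min\{q(s),q'(s)\}\in(0,1].
\]

We write points of $S\subset\R^n=\C\times\R^{n-2}$ as $(z,w)$, and we denote by $\mathbf i$ the imaginary unit. For $j\geq1$, let
\[
w_j:=(2^{-j},0,\dots,0)\in\R^{n-2},\qquad\omega_j:=\big(\sqrt{1-|w_j|^2},\,w_j\big)\in S .
\]
Let $\chi_j$ be a smooth function on $\R^{n-2}$ such that $\chi_j(w_j)=1$ and $\chi_j(w_i)=0$ for all $i\neq j$. The $j$-th \emph{twist} is the family of diffeomorphisms of $S$ given by
\[
\Phi^j_s(z,w):=\big(e^{\mathbf i\beta(s)\chi_j(w)}z,\,w\big),\qquad s\in\R .
\]
It equals the identity for $s\notin(1,2)$, and it is generated by the vector field
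\[
W^j(s,(z,w)):=\beta'(s)\,\chi_j(w)\,(\mathbf iz,0).
\]
For fixed $s$, this is a Killing field multiplied by a function that is constant along its orbits. Hence it is divergence free, and $\Phi^j_s$ preserves the volume form of $g_S$.

Set $k^j_s:=(\Phi^j_s)^*g_S$ and $A^j_s:=\frac12(k^j_s)^{-1}\partial_sk^j_s$. Let $L_j\geq1$ be a common upper bound for the $C^2$ norm of $W^j$ on $\R\times S$ and for
\[
|A^j_s|,\qquad|\partial_sA^j_s|,\qquad|\Div A^j_s|,
\]
where norms and divergence are taken with respect to $k^j_s$. Such a bound exists because all these objects vanish for $s\notin[1,2]$. We now choose numbers $\delta_j>0$ such that
\begin{equation}\label{e:delta}
\sum_{j\geq1}\delta_j\leq\kappa\qquad\text{and}\qquad8nL_j^2\,\delta_j\leq c^2\quad\text{for all } j,
\end{equation}
and we set $\eps_j:=\delta_j^3$. Note that
\begin{equation}\label{e:speed}
L_j\eps_j\leq\delta_j\leq\kappa .
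\end{equation}

We perform the twists one after the other, the $j$-th one at speed $\eps_j$. Set $t_1:=0$, $t_{j+1}:=t_j+3/\eps_j$ and $s_j(t):=\eps_j(t-t_j)$. Define
\[
\Phi_t:=\Id\quad\text{for } t\leq0,\qquad\Phi_t:=\Phi^j_{s_j(t)}\quad\text{for } t\in[t_j,t_{j+1}],
\]
and $h_t:=\Phi_t^*g_S$. These families are smooth in $t$, and $(h_t)$ satisfies the assumptions of Lemma~\ref{lem:formulas}. Next, set
\[
p(t):=1-\sum_{j\geq1}\delta_j\,q(s_j(t)),\qquad f(r):=\int_0^rp(\log u)\,du .
\]
The sum is locally finite. The function $f$ is concave, $f(r)=r$ for $r\leq1$, and
\begin{equation}\label{e:f}
1-\kappa\leq f'\leq1,\qquad(1-\kappa)\,r\leq f(r)\leq r,\qquad rf'(r)\leq f(r).
\end{equation}

In polar coordinates $x=r\omega$ on $\R^n$, we consider the metric
\[
\hat g:=dr^2+f(r)^2\,h_{\log r}.
\]
It coincides with $g_E$ on the unit ball, so it is smooth. The function $r$ is $1$-Lipschitz for $\hat g$, and radial segments have unit speed. Hence $d_{\hat g}(0,r\omega)=r$, and $\hat g$ is complete. Finally, we set
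\[
\tau_j:=t_j+\frac{3}{2\eps_j},\qquad r_j:=e^{\tau_j},\qquad\hat y_j:=r_j\,\omega_j .
\]

\subsection{Ricci curvature}

\begin{lemma}\label{lem:ricci}
We have $\Ric_{\hat g}\geq0$.
\end{lemma}

\begin{proof}
Let $r>0$ and $t=\log r$. Suppose first that $s_j(t)\notin[1,2]$ for all $j$. Then $A$ vanishes near $t$, and the claim follows from Lemma~\ref{lem:formulas} because $f''\leq0$ and $0<f'\leq1$.

Suppose now that $s:=s_j(t)\in[1,2]$ for some $j$. We drop the index $j$ from $\delta_j$, $\eps_j$ and $L_j$. We have $A=\eps A^j_s$ and $\partial_tA=\eps^2\partial_sA^j_s$. We also have
\[
-rf''(r)=\delta\eps\,q'(s)\geq c\,\delta^4,\qquad1-f'^2\geq1-f'\geq\delta\,q(s)\geq c\,\delta .
\]
Let $X$ be tangent to $S$ with $\hat g(X,X)=1$. We use \eqref{e:delta}, \eqref{e:f} and $m\geq2$. By \eqref{e:ric-rr},
\[
r^2\Ric(\partial_r,\partial_r)\geq mc\,\delta^4-L^2\delta^6\geq c\,\delta^4 .
\]
Since $|1-mrf'/f|\leq m$, formula \eqref{e:ric-tangent} gives
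\[
r^2\Ric(X,X)\geq(m-1)c\,\delta-nL\delta^3\geq\tfrac12c\,\delta .
\]
Since $X$ has $h_t$-norm $1/f\leq2/r$, formula \eqref{e:ric-mixed} gives
\[
r^2\,|\Ric(\partial_r,X)|\leq2L\delta^3 .
\]
By \eqref{e:delta}, $(2L\delta^3)^2\leq(c\,\delta^4)(\frac12c\,\delta)$. Hence $\Ric$ is nonnegative on the plane spanned by $\partial_r$ and $X$. Every tangent vector lies in such a plane, and the lemma follows.
\end{proof}

\subsection{Distances between the centers}

The next lemma is the main step. Its proof uses only two facts: the positions of $\omega_i$ and $\omega_j$ at time $\tau_i$, and a bound on the speed of the twists at all times. In particular, the number of twists between the scales $r_i$ and $r_j$ plays no role.

\begin{lemma}\label{lem:distance}
For all $i<j$, we have $d_{\hat g}(\hat y_i,\hat y_j)\geq r_j+r_i/8$.
\end{lemma}

\begin{proof}
Set $h:=h_{\tau_i}$ and
\[
\lambda(r):=e^{-2\kappa|\log(r/r_i)|}\in(0,1].
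\]
By \eqref{e:speed} we have $|A|\leq\kappa$ everywhere, so that $-2\kappa h_t\leq\partial_th_t\leq2\kappa h_t$. Integrating from $\tau_i$, we get $h_{\log r}\geq\lambda(r)h$. With \eqref{e:f}, this gives
\begin{equation}\label{e:lower}
\hat g\geq dr^2+(1-\kappa)^2r^2\lambda(r)\,h .
\end{equation}

Consider the function
\[
P(\omega):=1-\langle\Phi_{\tau_i}(\omega),\Phi_{\tau_i}(\omega_j)\rangle,\qquad\omega\in S .
\]
It takes values in $[0,2]$ and satisfies $P(\omega_j)=0$. Since $\Phi_{\tau_i}$ is an isometry from $(S,h)$ to $(S,g_S)$, we have
\begin{equation}\label{e:gradP}
|dP|_h^2=1-(1-P)^2=P(2-P).
\end{equation}
The map $\Phi_{\tau_i}=\Phi^i_{3/2}$ fixes $\omega_j$ and changes the sign of the first component of $\omega_i$. As $|w_i|,|w_j|\leq1/2$, it follows that
\begin{equation}\label{e:opposite}
P(\omega_i)=1+\sqrt{1-|w_i|^2}\,\sqrt{1-|w_j|^2}-\langle w_i,w_j\rangle\geq1+\tfrac34-\tfrac14=\tfrac32 .
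\end{equation}

Set $G(r):=\frac34r\lambda(r)$. For $r\neq r_i$ we have $G'=\frac34(1\pm2\kappa)\lambda$, with the plus sign for $r<r_i$ and the minus sign for $r>r_i$. Since $\kappa\leq1/20$, we have $\frac34(1+2\kappa)\leq1$ and $\frac34\leq(1-2\kappa)(1-\kappa)^2$. Therefore
\begin{equation}\label{e:G}
\frac{G^2}{(1-\kappa)^2r^2\lambda}=\frac{9\lambda}{16(1-\kappa)^2}\leq\tfrac34(1-2\kappa)\lambda\leq G'\leq1 .
\end{equation}

We now define
\[
u(r\omega):=r-G(r)P(\omega),\qquad u(0):=0 .
\]
This function is continuous on $\R^n$, locally Lipschitz away from the origin, and smooth where $r\notin\{0,r_i\}$. At the points where it is smooth, \eqref{e:lower}, \eqref{e:gradP} and \eqref{e:G} give
\begin{align*}
|du|_{\hat g}^2&\leq(1-G'P)^2+\frac{G^2}{(1-\kappa)^2r^2\lambda}\,P(2-P)\\
&\leq(1-G'P)^2+G'P(2-P)\\
&=1-G'(1-G')P^2\leq1 .
\end{align*}
Hence $u$ is $1$-Lipschitz for $d_{\hat g}$. We have $u(\hat y_j)=r_j$. By \eqref{e:opposite},
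\[
u(\hat y_i)\leq r_i-\tfrac34\cdot\tfrac32\,r_i=-\frac{r_i}8 .
\]
Thus $d_{\hat g}(\hat y_i,\hat y_j)\geq u(\hat y_j)-u(\hat y_i)\geq r_j+r_i/8$.
\end{proof}

\subsection{Comparison with the Euclidean metric}

The metric $\hat g$ is far from $g_E$ in the coordinates used so far, because $\Phi_t$ is far from being an isometry. We therefore change coordinates. Let $\Psi$ be the diffeomorphism of $\R^n$ given by
\[
\Psi(r\omega):=r\,\Phi_{\log r}(\omega),\qquad\Psi(0):=0 .
\]
It is the identity on the unit ball, and it preserves the Euclidean norm. We set $g:=\Psi_*\hat g$ and $y_j:=\Psi(\hat y_j)$.

\begin{lemma}\label{lem:close}
We have $[g-g_E]\leq C\kappa$, where $C$ depends only on $n$ and on the function $q$.
\end{lemma}

\begin{proof}
Let $V(t,\cdot):=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ and $a(t):=e^{-t}f(e^t)$. For $t\in[t_j,t_{j+1}]$ we have $V(t,\theta)=\eps_jW^j(s_j(t),\theta)$. By \eqref{e:speed}, it follows that
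\[
\|V\|_{C^2(\R\times S)}\leq\kappa .
\]
Since $a(t)=\int_0^1p(t+\log u)\,du$, we also have
\[
\|a-1\|_{C^2(\R)}\leq\|p-1\|_{C^2(\R)}\leq C\kappa .
\]

If $\theta=\Phi_t(\omega)$ and $t=\log r$, then $D\Phi_t(d\omega)=d\theta-V(t,\theta)\,dr/r$. In the polar coordinates $(r,\theta)$ we thus have $g=dr^2+a^2\,|r\,d\theta-V\,dr|^2$. Equivalently, at the point $x=e^t\theta$ and for $\xi\in\R^n$,
\[
g_x(\xi,\xi)=\langle\xi,\theta\rangle^2+a(t)^2\,\big|\xi-\langle\xi,\theta\rangle\big(\theta+V(t,\theta)\big)\big|^2 .
\]
The Cartesian components of $g-g_E$ are therefore fixed polynomials in $\theta$, $a-1$ and $V$, which vanish when $a=1$ and $V=0$. As functions of $(t,\theta)$, they have $C^2$ norm at most $C\kappa$. The operators $|x|\partial_k$ and $|x|^2\partial_k\partial_l$ are linear combinations of derivatives of order at most two in $(t,\theta)$, with coefficients that are smooth functions of $\theta$ alone. The lemma follows.
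\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We choose $\kappa\in(0,1/20]$ such that $C\kappa\leq\eta$, where $C$ is given by Lemma~\ref{lem:close}. The map $\Psi$ is an isometry from $\hat g$ to $g$. Hence (i), (ii) and (iii) follow from Lemmas~\ref{lem:ricci}, \ref{lem:close} and~\ref{lem:distance} respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maximal}]
By Theorem~\ref{thm:model}(iii), the tuple $(0;y_1,\dots,y_N)$ is a Besicovitch configuration for every $N\geq2$. Hence BCP fails. Let $\mu$ be the counting measure on $\{0,y_1,y_2,\dots\}$, which is locally finite. The only atoms of $\mu$ in $B(y_j,r_j)$ are $0$ and $y_j$. The centered maximal function of the indicator function of $\{0\}$ is thus at least $1/2$ at every $y_j$, that is, on a set of infinite measure.
\end{proof}

\section{Arbitrary manifolds}\label{sect:manifolds}

In this section we show that large configurations can be created anywhere by a small perturbation of the metric.

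\begin{proposition}\label{prop:insert}
Let $(M,g_0)$ be a smooth closed connected Riemannian manifold of dimension $n\geq3$ with $\Ric_{g_0}>Kg_0$. Let $U\subset M$ be a nonempty open set, let $N\geq2$ and let $\zeta\in(0,1)$. There is a smooth metric $g_1$ on $M$ such that
\[
\Ric_{g_1}>Kg_1,\qquad(1-\zeta)g_0\leq g_1\leq(1+\zeta)g_0,
\]
and such that $U$ contains a Besicovitch configuration of size $N$ for $d_{g_1}$.
\end{proposition}

\begin{proof}
We use normal coordinates for $g_0$ centered at a point of $U$. They are defined on a closed Euclidean ball $B_\rho$ of radius $\rho\leq1$, which we identify with a subset of $U$. In these coordinates $g_0=g_E+Q$, where
\begin{equation}\label{e:normal}
|Q(x)|\leq C|x|^2,\qquad|\partial Q(x)|\leq C|x|,\qquad|\partial^2Q(x)|\leq C .
\end{equation}
We take $\rho$ so small that $|Q|\leq1/4$. We also fix a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $B_{\rho/2}$ and supported in the interior of $B_\rho$. In this proof, $C$ denotes constants that depend only on $g_0$, $\rho$ and $\psi$.

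Let $\eta\in(0,1/4]$, to be chosen below, and let $g$ and $(y_j)$ be given by Theorem~\ref{thm:model} for this $\eta$. For $\sigma>0$, we set
\[
H(x):=(g-g_E)(x/\sigma),\qquad g^\sigma:=g_0+\psi H,
\]
where the first formula is understood componentwise. Then $g^\sigma$ is a smooth metric on $M$, and $[H]\leq\eta$. The metric $g_E+H$ is homothetic to $g$, so it has nonnegative Ricci curvature.

We first estimate the Ricci curvature of $g^\sigma$, uniformly in $\sigma$. In coordinates, the Ricci tensor of a metric $\gamma$ has the form
\[
\Ric_\gamma=\mathcal A(\gamma)[\partial^2\gamma]+\mathcal B(\gamma)[\partial\gamma,\partial\gamma].
\]
Here $\mathcal A(\gamma)$ is linear, $\mathcal B(\gamma)$ is symmetric and bilinear, and both depend smoothly on the matrix $\gamma$. On $B_{\rho/2}$ we have $g^\sigma=g_E+Q+H$, and therefore
\begin{align*}
\Ric_{g^\sigma}-\Ric_{g_0}-\Ric_{g_E+H}
={}&\big(\mathcal A(g^\sigma)-\mathcal A(g_0)\big)[\partial^2Q]\\
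&+\big(\mathcal B(g^\sigma)-\mathcal B(g_0)\big)[\partial Q,\partial Q]\\
&+\big(\mathcal A(g^\sigma)-\mathcal A(g_E+H)\big)[\partial^2H]\\
&+\big(\mathcal B(g^\sigma)-\mathcal B(g_E+H)\big)[\partial H,\partial H]\\
&+2\,\mathcal B(g^\sigma)[\partial Q,\partial H].
\end{align*}
The norm of the right-hand side is at most
\[
C\Big(|H|\big(|\partial^2Q|+|\partial Q|^2\big)+|Q|\big(|\partial^2H|+|\partial H|^2\big)+|\partial Q|\,|\partial H|\Big).
\]
By \eqref{e:normal} and the bound $[H]\leq\eta$, this is at most $C\eta$. On $B_\rho\setminus B_{\rho/2}$, the tensor $\psi H$ has $C^2$ norm at most $C\eta$, so $|\Ric_{g^\sigma}-\Ric_{g_0}|\leq C\eta$ there. In both regions we get
\[
\Ric_{g^\sigma}-Kg^\sigma\geq\Ric_{g_0}-Kg_0-(C+|K|)\,\eta\,g_E .
\]
The form $\Ric_{g_0}-Kg_0$ is positive definite on the compact set $B_\rho$, and $g^\sigma=g_0$ outside $B_\rho$. We can thus fix $\eta$ so small that, for every $\sigma>0$,
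\[
\Ric_{g^\sigma}>Kg^\sigma\qquad\text{and}\qquad(1-\zeta)g_0\leq g^\sigma\leq(1+\zeta)g_0 .
\]

It remains to choose $\sigma$. Set $R:=r_N$ and assume that $6\sigma R<\rho/2$. On $B_\rho$ we have $\frac12g_E\leq g^\sigma\leq\frac32g_E$. Hence two points of $B_{\sigma R}$ are at $g^\sigma$-distance less than $3\sigma R$, while a curve that starts in $B_{\sigma R}$ and leaves $B_{6\sigma R}$ has length greater than $3\sigma R$. Distances between points of $B_{\sigma R}$ are therefore computed with curves contained in $B_{6\sigma R}$. For the same reason, $g$-distances between points of $B_R$ are computed with curves contained in $B_{6R}$.

The pull-back of $\sigma^{-2}g^\sigma$ to $B_{6R}$ under the map $\xi\mapsto\sigma\xi$ has components $g(\xi)+Q(\sigma\xi)$. It converges uniformly to $g$ as $\sigma\to0$. Consequently,
\[
\lim_{\sigma\to0}\sigma^{-1}d_{g^\sigma}(\sigma\xi,\sigma\xi')=d_g(\xi,\xi')\qquad\text{for all }\xi,\xi'\in B_R .
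\]
Since $(0;y_1,\dots,y_N)$ is a configuration for $d_g$, Remark~\ref{rmk:open} shows that $(0;\sigma y_1,\dots,\sigma y_N)$ is a configuration for $d_{g^\sigma}$ when $\sigma$ is small enough. We take $g_1:=g^\sigma$ for such a $\sigma$.
\end{proof}

In particular, the size of the configurations of a closed manifold cannot be bounded in terms of the dimension, a lower bound on the Ricci curvature, the volume and the diameter. This remains true if one considers only configurations of small radius.

\begin{corollary}\label{cor:residual}
Let $M$ and $K$ be as in Theorem~\ref{thm:generic}. There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal R_K(M)$ such that, for every $g\in\mathcal G$, every nonempty open subset of $(M,d_g)$ contains Besicovitch configurations of every size.
\end{corollary}

\begin{proof}
Let $(U_l)$ be a countable base of the topology of $M$ made of nonempty sets. Let $\mathcal O_{l,N}$ be the set of those $g\in\mathcal R_K(M)$ for which $U_l$ contains a configuration of size $N$ for $d_g$. This set is open by \eqref{e:bilip} and Remark~\ref{rmk:open}. It is dense by the definition of $\mathcal R_K(M)$ and Proposition~\ref{prop:insert}. Since $\mathcal R_K(M)$ is a Baire space, we can take $\mathcal G:=\bigcap_{l,N}\mathcal O_{l,N}$.
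\end{proof}

\section{Differentiation of measures}\label{sect:measures}

\subsection{Failure of the density theorem}

The next proposition is a variant of one direction of Preiss's theorem. We give a direct proof, which yields the precise conclusion of Theorem~\ref{thm:generic}.

\begin{proposition}\label{prop:cantor}
Let $(X,d)$ be a complete metric space in which every nonempty open set contains Besicovitch configurations of every size. Let $U\subset X$ be a nonempty open set and let $\vartheta>0$. Then there exist a compact set $E\subset U$ and a Borel measure $\mu$ such that $\mu(E)=1$, $\mu(X\setminus E)=\vartheta$ and \eqref{e:density} holds.
\end{proposition}

\begin{proof}
For $k\geq0$, let $\mathcal W_k$ be the set of words $v=i_1\cdots i_k$ with $1\leq i_l\leq4^l$ for all $l$. Let $m_k$ be the inverse of the cardinality of $\mathcal W_k$, so that $m_k=4^{-k}m_{k-1}$ for $k\geq1$. We construct by induction pairwise disjoint closed balls $D_v$, $v\in\mathcal W_k$, with radii $0<\rho_v\leq2^{-k}$. We start with any ball $D_\emptyset\subset U$ of radius at most $1$.

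Let $k\geq1$ and $v\in\mathcal W_{k-1}$. Let $O_v$ be the open ball with the same center as $D_v$ and with radius $\rho_v/4$. We choose a configuration $(x_v;y_{v1},\dots,y_{v4^k})$ in $O_v$. By Remark~\ref{rmk:open}, we can find closed balls $D_{vi}\subset O_v\setminus\{x_v\}$, centered at $y_{vi}$ and of radius at most $2^{-k}$, such that
\begin{equation}\label{e:children}
d(z,z')>d(z,x_v)\qquad\text{for all } z\in D_{vi},\ z'\in D_{vj},\ i\neq j .
\end{equation}
These balls are pairwise disjoint and contained in $D_v$. This completes the induction step.

The set
\[
E:=\bigcap_{k\geq0}\ \bigcup_{v\in\mathcal W_k}D_v
\]
is closed and totally bounded, hence compact. Each infinite word determines a point of $E$. Pushing forward the product of the uniform measures, we obtain a probability measure $\nu$ on $E$ such that $\nu(D_v)=m_k$ for all $v\in\mathcal W_k$. For $v\in\mathcal W_{k-1}$, the point $x_v$ belongs to no ball of generation $k$, so $x_v\notin E$. Denoting by $\boldsymbol\delta_x$ the Dirac mass at $x$, we set
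\[
\mu:=\nu+\vartheta\sum_{k\geq1}2^{-k}m_{k-1}\sum_{v\in\mathcal W_{k-1}}\boldsymbol\delta_{x_v}.
\]
Then $\mu(E)=1$ and $\mu(X\setminus E)=\vartheta$.

Let $z\in E$ and $k\geq1$, and let $vi\in\mathcal W_k$ be such that $z\in D_{vi}$. Consider the ball $B:=B(z,d(z,x_v))$. Its radius lies in $(0,\rho_v/2)$, so $B\subset D_v$. By \eqref{e:children}, it meets no $D_{vj}$ with $j\neq i$. Hence $\mu(E\cap B)\leq\nu(D_{vi})=m_k$. On the other hand $x_v\in B$, so
\[
\frac{\mu(E\cap B)}{\mu(B)}\leq\frac{m_k}{\vartheta\,2^{-k}m_{k-1}}=\frac{2^{-k}}{\vartheta}.
\]
Letting $k\to+\infty$, we get \eqref{e:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal G$ be given by Corollary~\ref{cor:residual}. For $g\in\mathcal G$, we apply Proposition~\ref{prop:cantor} to $(M,d_g)$. By \eqref{e:density}, the differentiation theorem fails for the indicator function of $E$ at every point of $E$.
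\end{proof}

\subsection{Two cases where the differentiation theorem holds}

The first case is well known. We include its proof, which is Federer's argument, for completeness.

\begin{proposition}\label{prop:alexandrov}
Let $(X,d)$ be a complete Alexandrov space of finite dimension $n\geq2$ with curvature bounded below. Then $d$ is finite dimensional on $X$.
\end{proposition}

\begin{proof}
Let $(x;y_1,\dots,y_N)$ be a configuration of radius less than $r^*$. If $r^*$ is small in terms of the curvature bound, the comparison triangle of $x,y_i,y_j$ has angle sum at least $3\pi/4$. By \eqref{e:configuration}, its largest angle is the one at $x$, and this angle is thus at least $\pi/4$. By Toponogov's theorem, the directions of geodesics from $x$ to the points $y_j$ make pairwise angles at least $\pi/4$. The space of directions at $x$ has dimension $n-1$ and curvature at least $1$, so the number of such directions is bounded in terms of $n$, see \cite{BGP}.
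\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
By Section~\ref{subsect:limits}, (a) implies (b). If $n\geq3$, a round $n$-sphere of small radius has $\Ric>K$, and Theorem~\ref{thm:generic} shows that (b) fails. Hence (b) implies (c). Finally, Lytchak and Stadler proved that every $\RCD(K,2)$ space $(X,d,\mathcal H^2)$ is a two-dimensional Alexandrov space with curvature at least $K$ \cite{LS}. Thus (c) implies (a), by Proposition~\ref{prop:alexandrov} and Theorem~\ref{thm:preiss}.
\end{proof}

The metrics in Theorem~\ref{thm:generic} are continuous. Together with Theorem~\ref{thm:preiss}, the second case shows that they cannot be H\"older continuous. It rests on the classical fact that geodesics of a H\"older metric have H\"older continuous directions, of which we prove the version that we need.

\begin{proposition}\label{prop:holder}
Let $g$ be a Riemannian metric on a closed connected manifold $M$. If $g$ is H\"older continuous of exponent $\alpha\in(0,1]$, then $d_g$ is finite dimensional on $M$.
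\end{proposition}

\begin{proof}
Write $d:=d_g$. All constants below are independent of the point $x\in M$. We use a chart centered at $x$ in which $g(x)=g_E$. For $t$ small and $y,y'\in B(x,t)$, we then have
\begin{equation}\label{e:holder}
d(y,y')=(1+O(t^\alpha))\,|y-y'| .
\end{equation}
Let $\gamma$ be a short unit speed minimizing geodesic starting at $x$, and set $v(t):=\gamma(t)/t$. For $t\leq t'\leq2t$, \eqref{e:holder} gives $|v(t)|^2=1+O(t^\alpha)$, $|v(t')|^2=1+O(t^\alpha)$ and
\[
2\langle\gamma(t),\gamma(t')\rangle=|\gamma(t)|^2+|\gamma(t')|^2-|\gamma(t')-\gamma(t)|^2=2tt'+O(t^{2+\alpha}).
\]
Hence $|v(t)-v(t')|=O(t^{\alpha/2})$. Summing over dyadic scales, we find $r^*>0$ such that $|v(t)|\leq2$ and $|v(t)-v(t')|\leq1/4$ for all $0<t\leq t'<r^*$. We may also assume that $d(y,y')\leq2|y-y'|$ on $B(x,r^*)$.

Let $(x;y_1,\dots,y_N)$ be a configuration of radius less than $r^*$, and set $\ell_j:=d(x,y_j)$. Let $\gamma_j$ be a unit speed minimizing geodesic from $x$ to $y_j$, and let $v_j$ be the associated function. If $i\neq j$ and $\ell_i\leq\ell_j$, then
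\[
\ell_j<d(y_i,y_j)\leq2\ell_i\,|v_i(\ell_i)-v_j(\ell_i)|+\ell_j-\ell_i .
\]
Thus $|v_i(\ell_i)-v_j(\ell_i)|>1/2$, and so $|v_i(\ell_i)-v_j(\ell_j)|>1/4$. The vectors $v_j(\ell_j)$ have norm at most $2$. Hence $N$ is bounded in terms of the dimension.
\end{proof}

\section{Final remarks}\label{sect:final}

\subsection{Tangent spaces}
Finite dimensionality of a distance passes to its metric tangent spaces \cite[Section~7.2]{LR2}. By Theorem~\ref{thm:generic}, the converse is false even for noncollapsed Ricci limit spaces. The configurations of size $N$ built in Section~\ref{sect:model} involve ratios $r_{j+1}/r_j$ that tend to infinity as $\eta\to0$. When the metric gets closer to the Euclidean one, their points thus no longer appear together in a single blow-up.

\subsection{Open problems}
An $\RCD(K,3)$ space is also an $\RCD(K,N)$ space for every $N\geq3$. Hence the differentiation theorem fails for some measure on some $\RCD(K,N)$ space whenever $N\geq3$. We do not know what happens for $2<N<3$. Our construction uses the assumption $n\geq3$ twice: it needs volume-preserving maps of the cross-section that are not isometries, and it needs the cross-section to have positive Ricci curvature.

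The metrics of Proposition~\ref{prop:insert} satisfy no uniform upper bound on the Ricci curvature. We do not know whether the differentiation theorem holds for all measures on every noncollapsed limit of manifolds with bounded Ricci curvature, or of Einstein manifolds. On such a limit the regular set carries a $C^{1,\alpha}$ metric \cite{CC}. The proof of Proposition~\ref{prop:holder} is local and applies there, so the question concerns only the singular set.

\begin{thebibliography}{DPG18}

\bibitem[ABS19]{ABS} L.~Ambrosio, E.~Bru\`e and D.~Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. \textbf{29} (2019), 949--1001.

\bibitem[Amb02]{Amb} L.~Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. \textbf{10} (2002), 111--128.

\bibitem[Bes45]{Bes} A.~S. Besicovitch, \emph{A general form of the covering principle and relative differentiation of additive functions}, Proc. Cambridge Philos. Soc. \textbf{41} (1945), 103--110; II, ibid. \textbf{42} (1946), 1--10.

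\bibitem[BGP92]{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[CC97]{CC} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[CN13a]{CN1} T.~H. Colding and A.~Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem[CN13b]{CN2} T.~H. Colding and A.~Naber, \emph{Lower Ricci curvature, branching and the bilipschitz structure of uniform Reifenberg spaces}, Adv. Math. \textbf{249} (2013), 348--358.

\bibitem[DPG18]{DPG} G.~De~Philippis and N.~Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. \textbf{5} (2018), 613--650.

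\bibitem[Fed69]{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

\bibitem[KR95]{KR} A.~Kor\'anyi and H.~M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. \textbf{111} (1995), 1--87.

\bibitem[KV26]{KV} P.~Koltai and K.~V\"olkner, \emph{Structure theory of $BV$ functions and finite perimeter sets on Riemannian manifolds}, arXiv:2607.21031 (2026).

\bibitem[LR17]{LR1} E.~Le~Donne and S.~Rigot, \emph{Besicovitch covering property for homogeneous distances on the Heisenberg groups}, J. Eur. Math. Soc. \textbf{19} (2017), 1589--1617.

\bibitem[LR19]{LR2} E.~Le~Donne and S.~Rigot, \emph{Besicovitch covering property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. \textbf{750} (2019), 241--297. Section numbers refer to the arXiv version of December 2015.

\bibitem[LS23]{LS} A.~Lytchak and S.~Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. \textbf{25} (2023), 845--867.

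\bibitem[Ope26]{OAI} OpenAI, \emph{Bi-Lipschitz coordinates at regular points of noncollapsed RCD spaces}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pet16]{Pet} P.~Petersen, \emph{Riemannian geometry}, third edition, Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem[Pre83]{Pre} D.~Preiss, \emph{Dimension of metrics and differentiation of measures}, General topology and its relations to modern analysis and algebra, V (Prague, 1981), Heldermann, Berlin, 1983, 565--568.

\bibitem[SW92]{SW} E.~Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\end{thebibliography}

\end{document}
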